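\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{ass}{Assumptions}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\tht}{\widetilde{\theta}}
\newcommand{\thh}{\widehat{\theta}}
\newcommand{\bt}{\widetilde{\beta}}
\newcommand{\bh}{\widehat{\beta}}
\newcommand{\eh}{\widehat{\eta}}
\newcommand{\Sh}{\widehat{\Sigma}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\law}{\stackrel{\mathcal{L}}{\Longrightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\KL}{KL}

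\title{A short proof of asymptotic normality\\ for likelihood estimates of lattice random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lattice random fields are commonly fitted by Gaussian or Whittle likelihood.
McElroy and Holan stated a joint central limit theorem for the resulting
estimates of spectral and regression parameters, allowing non-Gaussian data and
a misspecified spectrum. This paper gives one short, self-contained proof for
the maximum likelihood, exact Whittle and approximate Whittle estimates. Once
the score is centered at its own mean, its matrix need only be known to first
order in Hilbert--Schmidt norm, and no rate of Toeplitz approximation is
required. The published statement needs corrections, which we establish by
explicit counterexamples. We prove the corrected theorem for all grid shapes,
give a necessary and sufficient condition for the published centering, and
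recover the published covariance formulas.
\end{abstract}

\section{Introduction}\label{sec:intro}

Data on a rectangular grid arise in field trials, imaging and environmental
monitoring. They are often modeled as a regression plus a stationary random
field with a parametric spectral density. Standard errors and tests for such a
model depend on a central limit theorem for the parameter estimates as the grid
expands.

The subject begins with Whittle \cite{Wh}. Guyon \cite{Gu} showed that in two
dimensions the edge of the grid biases the Whittle estimate at the order of its
standard deviation, and he removed this bias by using unbiased sample
autocovariances. Other remedies are due to Dahlhaus and K\"unsch \cite{DK},
Robinson and Vidal Sanz \cite{RV} and Guillaumin et al.\ \cite{GS}. Mardia and
Marshall \cite{MM} treated maximum likelihood for Gaussian fields with
regression effects. The main frequentist result of McElroy and Holan
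\cite[Theorem~4.1]{MH} covers both likelihoods, with regression effects,
non-Gaussian data and a possibly misspecified spectrum. That theorem is our
subject; their Bayesian consistency theorem is not discussed.

The main obstacle is the inverse covariance matrix in the Gaussian likelihood.
McElroy and Holan prepare for it with a trace expansion for products of
block-Toeplitz matrices and their inverses, with a stated rate, and a separate
limit theorem for periodogram averages (their Lemmas~4.1 and~4.2; our comparison
is with the article, whose supplement we have not consulted). Related results
for non-Gaussian data use detailed information on the inverse. Yao and Brockwell
\cite{YB} assume a causal ARMA structure and modify the estimate at the edge.
Bachoc et al.\ \cite{BB} prove that the entries of the inverse decay
polynomially. For time series, Norlyk \cite{No} proves a uniform Baxter
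inequality.

The proof given here needs none of these tools. We write every criterion as a
deterministic term plus a quadratic form, and expand about the minimizer of its
\emph{expectation}. The score then has mean exactly zero, so no trace has to be
computed beyond its limit. The variance of a quadratic form is controlled by the
Hilbert--Schmidt norm of its matrix, and in that norm the inverse is handled by
the single identity \eqref{eq:edge}. One cumulant bound gives joint normality,
and one application of the mean value theorem finishes the argument for all the
estimates.

The ingredients are classical. Asymptotic equivalence of matrices comes from
Grenander and Szeg\H{o} \cite{GZ} and Gray \cite{Gr}. The reduction to finitely
many sample autocovariances follows Hannan \cite{Ha}, and the cumulant method
follows Brillinger \cite{Br}. Finite-sample pseudo-true values appear in White
\cite{Wt}; see Bachoc \cite{Ba} for spatial models. The leverage condition is
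that of Huber \cite{Hu}, and the role of third cumulants was noted by Pierce
\cite{Pi}. Our contribution is the way these are combined, together with the
corrections described next.

Theorem~4.1 of \cite{MH} cannot be proved verbatim, because it is false in some
of the cases it covers. For example, the maximum likelihood estimate has an edge
bias when the spectrum is misspecified, and the regression estimate need not be
normal when a few sites dominate the design. We retain the assumptions of
\cite{MH}, making their uniformity in the parameter explicit. For the spectral
parameters we prove a limit theorem with no further condition, and determine
exactly when it reduces to the published one. For the regression parameters we
add conditions on the design without which the published claim fails.

Section~\ref{sec:fit} puts the estimates in a common form, and
Section~\ref{sec:theory} states the results. Section~\ref{sec:ex} gives the
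counterexamples and Section~\ref{sec:conc} concludes. The lemmas and the theorem
are proved in the Appendix.

\section{Model fitting methods}\label{sec:fit}

\subsection{Random field data}

Let $D=\{1,\dots,N_1\}\times\{1,\dots,N_2\}$, $N=\sqrt{N_1N_2}$ and
$N_*=\min\{N_1,N_2\}$. Limits are taken along any sequence of grids with
$N_*\to\infty$. Dependence on the grid is usually suppressed, and the positive
constants $c,C$ do not depend on it. The data are
\[
Y=X\bt+W,
\]
where $W$ is the restriction to $D$ of a mean zero stationary field
$\{W_t\}_{t\in\ZZ^2}$ with autocovariances $\gamma_h$ and spectral density
$\Ft$. The nonrandom matrix $X$ has a fixed number of linearly independent
columns. Put $U=X(X'X)^{-1/2}$, so that $U'U=I$. The leverage $\ell_t$ is the
squared length of row $t$ of $U$.

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the supremum
norm, $\|\cdot\|$ for the operator norm, and $\|A\|_{\HS}^2=\sum A_{st}^2$.
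Brackets $\langle\cdot\rangle$ denote the average over the torus
$[-\pi,\pi]^2$, and $e_h(\lambda)=e^{-i\lambda\cdot h}$. A \emph{symbol} is a
continuous function $G$ on the torus whose coefficients
$\gamma_h(G)=\langle Ge_{-h}\rangle$ are real. Let $T_G$ be the operator on
$\ell^2(\ZZ^2)$ with entries $\gamma_{s-t}(G)$, and let $P$ be the projection
onto the coordinates in $D$. The block-Toeplitz matrix of $G$ is
$\Sigma(G)=PT_GP$, regarded as a matrix indexed by $D$. By Parseval's identity,
$T_FT_G=T_{FG}$ and $\|T_G\|=|G|_\infty$, and for real $G$ the eigenvalues of
$\Sigma(G)$ lie in $[\min G,\max G]$.

\subsection{Model fitting criteria}

The model is a family of spectral densities $F_\theta$,
$\theta\in\Theta\subset\RR^p$, which need not contain $\Ft$. Its
Kullback--Leibler discrepancy is
$\KL(\theta)=\langle\log F_\theta+\Ft/F_\theta\rangle$. With $r=Y-X\beta$, the
maximum likelihood estimate (MLE) minimizes
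\[
N^{-2}\{\log\det\Sigma(F_\theta)+r'\Sigma^{-1}(F_\theta)r\}.
\]

For $|h_1|<N_1$ and $|h_2|<N_2$, let $\widehat\gamma_h$ be the average of
$r_sr_t$ over pairs in $D$ with $t-s=h$, and let
$\widehat I_\beta=\sum_h\widehat\gamma_he_h$. The Whittle criterion is
\[
\int\bigl(\log F_\theta+\widehat I_\beta/F_\theta\bigr)\,d\nu,
\qquad \nu=\nu_{N_1}\otimes\nu_{N_2},
\]
where $\nu_M$ is one of the following measures on the circle:
\begin{itemize}
\item[(W1)] the uniform probability measure;
\item[(W2)] mass $1/(2M)$ at $\pi j/M$ for each $-M<j\le M$;
\item[(W3)] mass $1/(2M)$ at $\pi j/M$ for each $-M\le j\le M$.
\end{itemize}
Here (W1) gives the exact Whittle likelihood of \cite{MH}. Up to a constant
factor, (W3) gives their approximate Whittle likelihood as displayed, which
counts the frequency $\pm\pi$ twice; (W2) counts it once. The quasi-maximum
likelihood estimate (QMLE) of \cite{MH} is a pair in which $\thh$ minimizes the
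criterion at $\beta=\bh$, while $\bh$ is the least squares estimate with weight
matrix $\Sigma(1/F_{\thh})$. Observe that
$\int G\widehat I_\beta\,d\nu=N^{-2}r'\Sh(G)r$, where
\begin{equation}\label{eq:Shat}
\Sh(G)_{st}=\prod_{i=1}^2\frac{N_i}{N_i-|s_i-t_i|}\int Ge_{t-s}\,d\nu .
\end{equation}

Now put $w=W/N$ and $\eta=(X'X)^{1/2}(\beta-\bt)/N$, so that $r/N=w-U\eta$.
Each criterion becomes
\begin{equation}\label{eq:K}
K(\theta,\eta)=a(\theta)+(w-U\eta)'A_\theta(w-U\eta),
\end{equation}
and each estimate satisfies
\begin{equation}\label{eq:est}
\thh\in\operatorname*{arg\,min}_{\theta\in\Theta}K(\theta,\eh),\qquad
\eh=(U'B_{\thh}U)^{-1}U'B_{\thh}\,w,
\end{equation}
with the following choices:
\[
\begin{array}{lccc}
 & a(\theta) & A_\theta & B_\theta\\[3pt]
\text{MLE} & N^{-2}\log\det\Sigma(F_\theta) & \Sigma^{-1}(F_\theta) & \Sigma^{-1}(F_\theta)\\[3pt]
\text{QMLE} & \int\log F_\theta\,d\nu & \Sh(1/F_\theta) & \Sigma(1/F_\theta).
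\end{array}
\]
Our results apply to any measurable pair that satisfies \eqref{eq:est} with
probability tending to one. The proof also shows that solutions exist with
probability tending to one.

\section{Theory of inference}\label{sec:theory}

\subsection{Regularity assumptions}

Let $\omega_h=(1+|h_1|)(1+|h_2|)$, and let $\mathcal F$ be the class of real
symbols with $\sum_h\omega_h|\gamma_h(G)|<\infty$. This is equivalent to the
three summability conditions defining $\mathcal F$ in \cite{MH}. Throughout,
$\partial$ stands for any partial derivative in $\theta$ of order $0$, $1$ or
$2$, and $\partial_j$ for the derivative in $\theta_j$.

\begin{ass}\leavevmode
\begin{itemize}
\item[(A1)] $\Ft$ is positive and belongs to $\mathcal F$.
\item[(A2)] $\Theta$ is compact. For $\theta$ in a neighborhood of $\Theta$,
$F_\theta(\lambda)$ is positive and each $\partial F_\theta(\lambda)$ is
continuous in $(\theta,\lambda)$. Also $\partial F_\theta\in\mathcal F$, with
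the defining sum bounded over $\Theta$.
\item[(A3)] The field has all moments. For each $k\ge1$, the cumulant
$\gamma_{h^{(1)},\dots,h^{(k)}}=\cum(W_t,W_{t+h^{(1)}},\dots,W_{t+h^{(k)}})$
does not depend on $t$ and is absolutely summable over the lags.
\item[(A4)] $\KL$ has a unique minimizer $\tht$, which is interior to $\Theta$.
\item[(A5)] $H=\nabla\nabla'\KL(\tht)$ is invertible.
\end{itemize}
\end{ass}

These follow (A1)--(A5) of \cite{MH}. Our (A3) is weaker, since it puts no
weights on the cumulants. In (A2) we spell out the uniformity in $\theta$, where
\cite{MH} says only that $F_\theta$ is uniformly bounded above and below: we
take $\Theta$ compact and the sums bounded. Compactness serves only to prove
consistency. Without it, the results apply to any consistent estimate, on
replacing $\Theta$ by a closed ball about $\tht$. The bound on the sums is used
only for the QMLE. A cepstral model is smooth in $(\theta,\lambda)$, and so
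satisfies (A2) on every compact set.

Let $\widetilde{FF}(\lambda,\mu,\zeta)=\sum_{h,k,u}\gamma_{h,k,u}
e_h(\lambda)e_k(\mu)e_u(\zeta)$ be the fourth-order spectrum. For a real symbol
$G$, or a column vector of real symbols, define
\[
V(G)=2\langle\Ft^2GG'\rangle
+\langle\!\langle G(\lambda)G(\mu)'\,\widetilde{FF}(\lambda,-\mu,\mu)\rangle\!\rangle,
\]
where the double brackets average over $\lambda$ and $\mu$. Then
$V=V(\nabla(1/F_{\tht}))$ is the matrix $V(\tht)$ of \cite{MH}.

\subsection{Technical results}

For a sequence $A$ of nonrandom real matrices indexed by $D$, and a symbol $G$,
write
\[
A\sim G\qquad\text{if}\qquad \|A\|\le C\quad\text{and}\quad
\|A-\Sigma(G)\|_{\HS}=o(N).
\]
This relation is linear. The first lemma is all that the limit theorem requires
from the theory of Toeplitz matrices.

\begin{lemma}\label{lem:symbol}
If $A\sim F$ and $B\sim G$, then $AB\sim FG$ and
$N^{-2}\tr A\to\langle F\rangle$. If $F>0$, then $\Sigma^{-1}(F)\sim1/F$.
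\end{lemma}

The second lemma contains the probability theory.

\begin{lemma}\label{lem:clt}
Assume {\rm(A3)}.
\begin{itemize}
\item[\rm(i)] For a vector $v$ and a matrix $A$ supported on finitely many sites
of $\ZZ^2$, $\Var(v'W)\le C|v|^2$ and $\Var(W'AW)\le C\|A\|_{\HS}^2$. If
$A\sim G$, then $w'Aw\to\langle G\Ft\rangle$ in mean square.
\item[\rm(ii)] Let $A\sim G$ with $G$ real, and let
$Q=N^{-1}(W'AW-\EE W'AW)$. Then $\Var Q\to V(G)$. Suppose also that $|v|\le C$,
and that either $|v|_\infty\to0$ or the field is Gaussian. Then $Z=v'W+Q$
satisfies $\EE e^{iZ}-e^{-\Var(Z)/2}\to0$.
\end{itemize}
\end{lemma}

The third lemma lists the properties shared by the four criteria.

\begin{lemma}\label{lem:crit}
Assume {\rm(A1)--(A3)}. For the MLE and each QMLE:
\begin{itemize}
\item[\rm(i)] $\|\partial A_\theta\|+\|\partial B_\theta\|\le C$ and
$B_\theta\ge cI$ on $\Theta$;
\item[\rm(ii)] $\partial A_\theta\sim\partial(1/F_\theta)$ for each
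$\theta\in\Theta$;
\item[\rm(iii)] $\EE\sup_\Theta|\partial K(\theta,0)-\partial\KL(\theta)|\to0$
and $\EE\sup_\Theta|U'\partial B_\theta w|\to0$.
\end{itemize}
\end{lemma}

To state the theorem, let $\theta_N$ minimize $\EE K(\theta,0)$ over $\Theta$,
let $B=B_{\tht}$, and put
\begin{equation}\label{eq:Omega}
\Omega=(X'BX)^{-1}X'B\,\Sigma(\Ft)\,BX(X'BX)^{-1}.
\end{equation}
Let $D_m$ be the set of sites of $D$ within supremum distance $m$ of
$\ZZ^2\setminus D$.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A5)}, and let $(X'X)^{-1}\to0$ as $N_*\to\infty$. The
following statements hold for the MLE and each QMLE.
\begin{itemize}
\item[\rm(a)] The estimates $\thh$ and $\bh$ are consistent for $\tht$ and
$\bt$. Moreover $\theta_N\to\tht$, and
\[
N(\thh-\theta_N)\law\mathcal N(0,H^{-1}VH^{-1}).
\]
\item[\rm(b)] If the field is Gaussian or $\max_t\ell_t\to0$, then
\[
\Omega^{-1/2}(\bh-\bt)\law\mathcal N(0,I).
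\]
The vectors in {\rm(a)} and {\rm(b)} are jointly asymptotically normal: their
joint characteristic function differs pointwise by $o(1)$ from that of a
centered normal law with bounded covariance matrix. They are asymptotically
independent if the third cumulants vanish.
\item[\rm(c)] One may replace $\theta_N$ by $\tht$ if and only if
$N\,\EE\nabla K(\tht,0)\to0$. This holds
\begin{itemize}
\item for the MLE, if $\Ft=F_{\tht}$;
\item for {\rm(W1)}, if $N=O(N_*^2)$;
\item for {\rm(W2)}, if $N=O(N_*)$;
\item for {\rm(W3)}, if $N=O(N_*)$ and $\Ft=F_{\tht}$.
\end{itemize}
\item[\rm(d)] For the MLE, one may replace $B$ by $\Sigma(1/F_{\tht})$ in
\eqref{eq:Omega} if $\sum_{t\in D_m}\ell_t\to0$ for every $m$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~4.1 of \cite{MH} asserts (a) and (b) with the replacements in (c) and
(d) always made, and with no condition on the leverages. It also attaches the
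covariance $\Omega$ to $N(\bh-\bt)$. That factor $N$ is a slip of scaling, as
the sample mean of white noise shows. Section~\ref{sec:ex} shows that the other
differences are matters of substance.
\end{remark}

\begin{remark}
The leverage conditions in (b) and (d) both hold if $\max_t\ell_t=O(N^{-2})$.
This includes the design used in \cite{MH}, an intercept with linear row and
column trends, for which $\ell_t\le7N^{-2}$. For such designs, and grids with
comparable sides, we obtain the published conclusions for every estimate when
the model is correct, and for (W1) and (W2) when it is misspecified.
\end{remark}

\section{Counterexamples}\label{sec:ex}

Each example satisfies the hypotheses of \cite[Theorem~4.1]{MH} and of
Theorem~\ref{thm:main}. The model is $F_\theta=\theta F_0$ with
$\Theta=[1/2,3]$. Unless stated otherwise, the field is Gaussian, $X$ is a
column of ones and $N_1=N_2$. Here $\tht=\langle\Ft/F_0\rangle$, and for large
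grids
\[
\theta_N=N^{-2}\tr\{\Sigma^{-1}(F_0)\Sigma(\Ft)\}\quad\text{(MLE)},\qquad
\theta_N=\frac{\int(\EE\widehat I_{\bt}/F_0)\,d\nu}{\int d\nu}\quad\text{(QMLE)}.
\]

\begin{example}[Misspecified MLE]\label{ex:ar}
Let $\Ft=1$ and $F_0=|1-\rho e^{-i\lambda_1}|^{-2}$ with $0<\rho<1$. Then
$\Sigma^{-1}(F_0)$ consists of $N_2$ copies of the tridiagonal matrix with
diagonal $(1,1+\rho^2,\dots,1+\rho^2,1)$ and off-diagonal entries $-\rho$. Hence
$\tht=1+\rho^2$ and $\theta_N=\tht-2\rho^2/N_1$. By
Theorem~\ref{thm:main}(a), the limit law of $N(\thh-\tht)$ has mean $-2\rho^2$.
The same trace shows that the remainder $O(N^{-2})$ in \cite[Lemma~4.1]{MH} is
too small.
\end{example}

\begin{example}[Thin grids]
The function $\exp(\cos\lambda_1)$ has coefficients
$\alpha_h=\sum_{j\ge0}2^{-|h|-2j}/\{j!\,(j+|h|)!\}$, which decrease strictly in
$|h|$. Its reciprocal has coefficients $(-1)^h\alpha_h$. For (W1), take
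$\Ft=F_0=\exp(\cos\lambda_1)$, a correctly specified cepstral spectrum. Then
\[
\theta_N-\tht=-2\sum_{h\ge N_1}(-1)^h\alpha_h^2\ne0 .
\]
For (W2), take $\Ft=1$ and $F_0=\exp(-\cos\lambda_1)$; then
$\theta_N-\tht=2\sum_{j\ge1}\alpha_{2N_1j}>0$. Neither difference depends on
$N_2$. If $N_2$ grows fast enough relative to $N_1$, then $N(\thh-\tht)$ is not
even tight.
\end{example}

\begin{example}[Double counting]
For (W3), take $F_0=1$ and $\Ft=2+\cos\lambda_1$. Then $\tht=2$ and
$\theta_N=2-1/(2N_1+1)$, so the limit law of $N(\thh-\tht)$ has mean $-1/2$.
\end{example}

\begin{example}[Dominant sites]
Let $F_0=1$, let the $W_t$ be independent fair signs, and let
$X_t=2^{t_1+t_2}$. Every method gives $\Omega^{-1/2}(\bh-\bt)=U'W$. This is
bounded by $\sum_t|U_t|\le3$, so it has no standard normal limit.
\end{example}

\begin{example}[A regressor on the edge]
Let $F_0$ be as in Example~\ref{ex:ar}, let $\Ft=F_0$, and let $X_t$ be the
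indicator of $t_1=1$. The MLE of $\beta$ is exactly normal, with variance
$1/N_2$. The published formula, which is \eqref{eq:Omega} with
$B=\Sigma(1/F_0)$, gives instead
\[
\frac1{N_2}\cdot\frac{1+\rho^2-\rho^4}{1+\rho^2-\rho^4-\rho^6}.
\]
\end{example}

\section{Conclusion}\label{sec:conc}

The Gaussian and Whittle scores are quadratic forms whose matrices agree to
first order in Hilbert--Schmidt norm. Their fluctuations therefore have the same
normal limit, whatever the shape of the grid and whether or not the model is
correct. Their means need not agree at the scale $1/N$. Treating the mean
separately removes the need for sharp Toeplitz estimates, and it identifies
exactly when inference may be centered at the pseudo-true value.

\appendix
\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:symbol}]
Since $T_{FG}=T_FT_G$,
\begin{equation}\label{eq:edge}
\Sigma(FG)-\Sigma(F)\Sigma(G)=PT_F(I-P)T_GP .
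\end{equation}
By dominated convergence,
\begin{equation}\label{eq:leak}
N^{-2}\|(I-P)T_GP\|_{\HS}^2
=\sum_h\gamma_h(G)^2\,\frac{\#\{t\in D:t+h\notin D\}}{N^2}\to0 .
\end{equation}
Multiplying on either side by an operator of bounded norm preserves the property
$\|\cdot\|_{\HS}=o(N)$. Hence $\Sigma(F)\Sigma(G)\sim FG$. The claims on
products and inverses now follow from
\begin{align*}
AB-\Sigma(F)\Sigma(G)&=\{A-\Sigma(F)\}B+\Sigma(F)\{B-\Sigma(G)\},\\
\Sigma^{-1}(F)-\Sigma(1/F)&=\Sigma^{-1}(F)\{I-\Sigma(F)\Sigma(1/F)\}.
\end{align*}
Finally, $|\tr A-N^2\langle F\rangle|\le N\|A-\Sigma(F)\|_{\HS}=o(N^2)$.
\end{proof}

The next proof uses the product formula for cumulants (\cite{LS};
\cite[Theorem~2.3.2]{Br}). Arrange finitely many random variables, having all
moments, in $k$ rows. The joint cumulant of the $k$ row products is a sum over
those partitions of the variables whose blocks connect all the rows. Each
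partition contributes the product of the joint cumulants of its blocks.

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
(i) We have $\Var(v'W)=v'T_{\Ft}v\le|\Ft|_\infty|v|^2$. Symmetrizing $A$ leaves
$W'AW$ unchanged and does not increase $\|A\|_{\HS}$. For symmetric $A$,
\[
\Var(W'AW)=2\tr(AT_{\Ft}AT_{\Ft})
+\sum_{s,t,s',t'}A_{st}A_{s't'}\cum(W_s,W_t,W_{s'},W_{t'}).
\]
The first term is at most $2|\Ft|_\infty^2\|A\|_{\HS}^2$. The second is at most
$C\|A\|_{\HS}^2$, by (A3) and $2|A_{st}A_{s't'}|\le A_{st}^2+A_{s't'}^2$. If
$A\sim G$, then $\|A\|_{\HS}\le CN$, so $w'Aw$ has variance $O(N^{-2})$. Its
mean $N^{-2}\tr\{A\Sigma(\Ft)\}$ tends to $\langle G\Ft\rangle$ by
Lemma~\ref{lem:symbol}.

(ii) Let $q=\sum q_he_h$ be a real symbol with finitely many nonzero
coefficients, and put
\[
\xi_t=\sum_hq_h(W_tW_{t+h}-\gamma_h),\qquad Q_q=N^{-1}\sum_{t\in D}\xi_t .
\]
Then $NQ_q$ is the centered quadratic form with matrix $T_qP$. By (i) and
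\eqref{eq:leak},
\[
\limsup\EE(Q-Q_q)^2\le C|G-q|_\infty^2 .
\]
The Fej\'er means of $G$ make the right side arbitrarily small. All the
variances involved are bounded, and $V(\cdot)$ is continuous in the supremum
norm. It therefore suffices to prove (ii) with $Q_q$ and $q$ in place of $Q$ and
$G$.

Let $k\ge2$, and let each of $\xi^1,\dots,\xi^k$ be one of the fields $W$ and
$\xi$. Their joint cumulants are shift invariant, and
\begin{equation}\label{eq:summable}
\sum_{t^{(2)},\dots,t^{(k)}}
\bigl|\cum(\xi^1_0,\xi^2_{t^{(2)}},\dots,\xi^k_{t^{(k)}})\bigr|<\infty .
\end{equation}
To see this, expand each $\xi$ into its finitely many products and apply the
product formula. Fix a partition, which may be assumed to have no singleton
since $\EE W_t=0$. Its blocks connect the rows, so the lags within the blocks
determine $t^{(2)},\dots,t^{(k)}$. Its contribution to \eqref{eq:summable} is
thus at most a product of sums that are finite by (A3).

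In particular, $\Var Q_q$ converges to
\[
\sum_u\Cov(\xi_0,\xi_u)=\sum_{h,j,u}q_hq_j
\bigl(\gamma_u\gamma_{u+j-h}+\gamma_{u+j}\gamma_{u-h}+\gamma_{h,u,u+j}\bigr)=V(q).
\]

Now let $k\ge3$. The $k$th cumulant of $Z=v'W+Q_q$ is a sum of $2^k$ terms
\[
\sum_{t^{(1)},\dots,t^{(k)}}x_1(t^{(1)})\cdots x_k(t^{(k)})
\cum(\xi^1_{t^{(1)}},\dots,\xi^k_{t^{(k)}}),
\]
where each pair $(x_i,\xi^i)$ is $(v,W)$ or $(N^{-1}1_D,\xi)$. Fix the
differences $t^{(i)}-t^{(1)}$ and apply the Cauchy--Schwarz inequality to the
sum over $t^{(1)}$. By \eqref{eq:summable}, the term is bounded by
\[
C\,|x_1|\,|x_2|\,|x_3|_\infty\cdots|x_k|_\infty .
\]
All these norms are bounded, and the pairs may be listed in any order. A term
containing the weight $N^{-1}1_D$ is therefore $O(1/N)$. The one remaining term
is $O(|v|_\infty)$, and it is zero for a Gaussian field. So every cumulant of
order at least three tends to zero. The method of moments, applied along
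subsequences on which $\Var Z$ converges, completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crit}]
We use the following observation. Suppose random functions $f$ on $\Theta$
satisfy $\EE|f(\theta)|\to0$ for each $\theta$, and $f/(1+|w|^2)$ has a
nonrandom modulus of continuity that does not depend on the grid. Since
$\EE|w|^2=\gamma_0$, a finite net in $\Theta$ gives $\EE\sup_\Theta|f|\to0$.

\emph{The matrices $B_\theta$.} For the QMLE,
$\partial B_\theta=\Sigma(\partial(1/F_\theta))$. For the MLE,
\begin{equation}\label{eq:deriv}
\partial_jB_\theta=-B_\theta\Sigma(\partial_jF_\theta)B_\theta,
\end{equation}
so every $\partial B_\theta$ is a polynomial in $B_\theta$ and the matrices
$\Sigma(\partial F_\theta)$; also
$B_\theta-B_\vartheta=B_\theta\Sigma(F_\vartheta-F_\theta)B_\vartheta$. In both
cases (A2) shows that $B_\theta\ge cI$, and that $\partial B_\theta$ is bounded
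and equicontinuous in operator norm. Lemma~\ref{lem:clt}(i) gives
$\EE|U'\partial B_\theta w|^2\le CN^{-2}$. The observation yields the second
claim in (iii).

\emph{The Gaussian likelihood.} Here $A_\theta=B_\theta$, so (i) is proved.
Claim (ii) follows from Lemma~\ref{lem:symbol}, applied to $A_\theta$, to
\eqref{eq:deriv} and to its derivative. Next,
\[
a(\theta)=\int_0^1N^{-2}\tr\{\Sigma^{-1}(1-x+xF_\theta)\Sigma(F_\theta-1)\}\,dx,
\qquad
\partial_ja(\theta)=N^{-2}\tr\{A_\theta\Sigma(\partial_jF_\theta)\}.
\]
These formulas and the derivative of the second show that $\partial a$ is
equicontinuous. By Lemma~\ref{lem:symbol} and bounded convergence, they also
give $\partial a(\theta)\to\langle\partial\log F_\theta\rangle$. By
Lemma~\ref{lem:clt}(i),
$w'\partial A_\theta w\to\langle\Ft\,\partial(1/F_\theta)\rangle$ in mean
square. The observation now gives (iii).

\emph{The Whittle likelihoods.} Put $[G]^2=\sum_k\omega_k^2\gamma_k(G)^2$, so
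that $|G|_\infty\le C[G]$. By (A2), the functions $\partial F_\theta$, their
first derivatives in $\lambda_1$ and $\lambda_2$, and their mixed derivatives in
$\lambda_1,\lambda_2$ are continuous in $\lambda$ and uniformly bounded. By the
quotient rule the same is true of $\partial(1/F_\theta)$. Parseval's identity
gives
\begin{equation}\label{eq:sob}
\sup_{\Theta}\,[\partial(1/F_\theta)]<\infty .
\end{equation}
We claim that the matrices $E_k=\Sh(e_k)$, $k\in\ZZ^2$, satisfy
\begin{equation}\label{eq:Ek}
\sum_k\omega_k^{-2}\|E_k\|^2\le C,\qquad E_k\sim e_k,\qquad
\sup_k\EE(w'E_kw)^2\le C .
\end{equation}

By \eqref{eq:Shat}, $E_k$ is a Kronecker product, so the first two claims may be
checked on a single axis of length $M$. There $\int e_j\,d\nu_M$ is the
indicator of $j=0$ for (W1), and of $j\equiv0\pmod{2M}$ for (W2). So $E_k$ is
either zero or $M/(M-|h|)$ times the shift matrix of lag $h$, where $|h|<M$ and
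$h\equiv k\pmod{2M}$. This gives the second claim. The first follows from
\[
\sum_{k\equiv h}\frac1{(1+|k|)^2}\le\frac C{(1+|h|)^2},\qquad
\frac M{(M-|h|)(1+|h|)}\le\frac1{M-|h|}+\frac1{1+|h|}.
\]
Passing from (W2) to (W3) adds $(-1)^j/(2M)$ to $\int e_j\,d\nu_M$. It therefore
adds $\pm R$ to $E_k$, where $R_{st}=(-1)^{s-t}/\{2(M-|s-t|)\}$. Direct
summation gives $\|R\|_{\HS}^2=O(\log M)=o(M)$. Hilbert's inequality
$\sum_{i,j\ge1}|x_iy_j|/(i+j-1)\le\pi|x||y|$ \cite[Chapter~IX]{HLP}, applied to
each triangle of $R$ with one index reversed, gives $\|R\|\le\pi$. So both
claims persist.

For the third claim, write $w'E_kw=\sum_h\widehat\gamma_h\int e_{k+h}\,d\nu$,
with $\widehat\gamma_h$ computed from $W$. The absolute values of these
integrals sum to at most $4$. Each $\widehat\gamma_h$ is an average of products
$W_sW_t$, so $\EE\widehat\gamma_h^2\le\EE W_0^4$. This proves \eqref{eq:Ek}.

For $[G]<\infty$ we have $\Sh(G)=\sum_k\gamma_k(G)E_k$, so
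$\|\Sh(G)\|\le C[G]$ by the Cauchy--Schwarz inequality. If $q$ is a partial
Fourier sum of $G$, it follows that
\[
\limsup N^{-1}\|\Sh(G)-\Sigma(G)\|_{\HS}\le C[G-q],
\]
whence $\Sh(G)\sim G$. Since $\partial A_\theta=\Sh(\partial(1/F_\theta))$,
claims (i) and (ii) follow from \eqref{eq:sob}. In the same way,
\[
\bigl|w'\Sh(G)w-\langle G\Ft\rangle\bigr|^2
\le[G]^2\sum_k\omega_k^{-2}\bigl(w'E_kw-\langle e_k\Ft\rangle\bigr)^2 .
\]
The last sum does not involve $G$. Its expectation tends to zero by
\eqref{eq:Ek}, Lemma~\ref{lem:clt}(i) and dominated convergence. Finally,
$\partial a(\theta)=\int\partial\log F_\theta\,d\nu$ converges uniformly to
$\langle\partial\log F_\theta\rangle$, because the integrand is uniformly
continuous. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Consistency.} By \eqref{eq:est} and Lemma~\ref{lem:crit}, $\eh\to0$ in
probability. Also $|w|=O_P(1)$, and
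\begin{equation}\label{eq:pert}
\partial K(\theta,\eta)-\partial K(\theta,0)
=-2\eta'U'\partial A_\theta w+\eta'U'\partial A_\theta U\eta
\end{equation}
is bounded by $C|\eta|(|w|+|\eta|)$. Hence
$\partial K(\cdot,\eh)\to\partial\KL$ uniformly in probability.
Lemma~\ref{lem:crit}(iii) also gives $\partial\EE K(\cdot,0)\to\partial\KL$
uniformly. By (A4) and compactness, $\thh\to\tht$ in probability and
$\theta_N\to\tht$.

\emph{Existence.} The MLE exists by compactness. For the QMLE, note that $H$ is
positive definite, and fix a small $\epsilon>0$. By the bounds just given, the
following holds with probability tending to one: for every $|\eta|\le\epsilon$,
all minimizers of $K(\cdot,\eta)$ lie in a fixed ball about $\tht$ on which this
function is strictly convex. The minimizer is then unique and continuous in
$\eta$. Substituting it in the second relation of \eqref{eq:est} gives a
continuous map, which sends $\{|\eta|\le\epsilon\}$ into itself with probability
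tending to one. Brouwer's theorem supplies a fixed point.

\emph{Linearization.} Let $\delta=\thh-\theta_N$ and $S=\nabla K(\theta_N,0)$.
For large grids $\theta_N$ is interior, so $\EE S=0$. By
Lemma~\ref{lem:clt}(i), the vectors $S$, $U'B_{\theta_N}w$ and
$U'\partial_jA_{\theta_N}w$ are all $O_P(1/N)$. With probability tending to one,
$\nabla K(\thh,\eh)=0$. Apply the mean value theorem in $\theta$ to this
equation and to $U'B_{\thh}w$. Using \eqref{eq:pert} at $\theta_N$ and
Lemma~\ref{lem:crit}(iii), we get
\begin{align*}
0&=S+\{H+o_P(1)\}\delta+o_P(|\eh|),\\
\eh&=(U'B_{\thh}U)^{-1}U'B_{\theta_N}w+o_P(|\delta|).
\end{align*}
Thus $|\delta|+|\eh|\le O_P(1/N)+o_P(|\delta|+|\eh|)$, so $\delta$ and $\eh$ are
$O_P(1/N)$. Now $\|B_{\thh}-B\|=o_P(1)$, and $U'(B_{\theta_N}-B)W=o_P(1)$ by
Lemma~\ref{lem:clt}(i). With $J=(U'BU)^{-1}U'B$, we conclude that
\begin{equation}\label{eq:lin}
N\delta=-H^{-1}NS+o_P(1),\qquad (X'X)^{1/2}(\bh-\bt)=JW+o_P(1).
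\end{equation}
Since $(X'X)^{-1}\to0$, the estimate $\bh$ is consistent.

\emph{Parts {\rm(a)} and {\rm(b)}.} The matrix $J$ is bounded and $JU=I$. By
(A1), $\Gamma=J\Sigma(\Ft)J'$ therefore satisfies $cI\le\Gamma\le CI$. Put
$\Lambda=\Omega^{-1/2}(X'X)^{-1/2}$. Then $\Lambda\Gamma\Lambda'=I$, so
$\Lambda$ is bounded. For fixed vectors $x$ and $y$, \eqref{eq:lin} and
$\EE S=0$ give
\[
x'N\delta+y'\Omega^{-1/2}(\bh-\bt)=N^{-1}(W'AW-\EE W'AW)+v'W+o_P(1),
\]
where $A=-\sum_j(H^{-1}x)_j\,\partial_jA_{\theta_N}$ and $v=J'\Lambda'y$. By
Lemma~\ref{lem:crit}(i), replacing $\theta_N$ by $\tht$ changes $A$ by $o(1)$ in
operator norm. Hence $A\sim-x'H^{-1}\nabla(1/F_{\tht})$.
Lemma~\ref{lem:clt}(ii) with $y=0$ proves (a).

For (b), note that $|v|\le C$ and $\Var(v'W)=|y|^2$. We can write $v=Bu$ with
$u=Uz$ and $|z|\le C$, so that $|u|\le C$ and
$|u|_\infty^2\le C\max_t\ell_t$. For any $\epsilon>0$, the matrix $B$ is within
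$\epsilon$ in operator norm of a matrix whose absolute row sums are at most a
constant $C_\epsilon$. For the QMLE, take $\Sigma(q)$ with $q$ a trigonometric
polynomial close to $1/F_{\tht}$. For the MLE, evaluate at $\Sigma(F_{\tht})$ a
polynomial close to the reciprocal function on the range of $F_{\tht}$. Hence
\[
|v|_\infty\le C_\epsilon|u|_\infty+\epsilon|u|,
\]
and $\max_t\ell_t\to0$ implies $|v|_\infty\to0$. So Lemma~\ref{lem:clt}(ii)
applies under either hypothesis of (b), and gives joint normality. The
covariance of $v'W$ and $W'AW$ is a linear combination of third cumulants, which
proves the claim of independence.

\emph{Part {\rm(c)}.} Put $b=\EE\nabla K(\tht,0)$. The mean value theorem gives
\[
0=\EE S=b+\{H+o(1)\}(\theta_N-\tht).
\]
So $Nb\to0$ if and only if $N(\theta_N-\tht)\to0$. A nonrandom shift preserves a
limit law exactly when it tends to zero, and this proves the criterion.

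For the MLE,
$b_j=N^{-2}\tr\{\partial_jA_{\tht}\,\Sigma(\Ft-F_{\tht})\}$, which vanishes when
$\Ft=F_{\tht}$. For the QMLE, with $G=\partial_j(1/F_{\tht})$,
\[
b_j=\int G(\Ft-F_{\tht})\,d\nu
-\sum_{h:\ |h_1|\ge N_1\text{ or }|h_2|\ge N_2}\gamma_h\int Ge_h\,d\nu .
\]
In the sum $\omega_h>N_*$, so the sum is $o(1/N_*)$ by (A1). For (W1) it is
$o(1/N_*^2)$, since $|\gamma_h(G)|\le[G]/\omega_h$. The first integral equals
$\partial_j\KL(\tht)=0$ for (W1), and it vanishes for every $\nu$ when
$\Ft=F_{\tht}$. For (W2) it is a Riemann sum of a periodic $C^1$ function with
integral zero. On the cell centered at each node, the linear Taylor term
integrates to zero and the remainder is uniformly $o(1/N_*)$. So this integral
is $o(1/N_*)$, and the four cases follow.

\emph{Part {\rm(d)}.} Write $F=F_{\tht}$. By \eqref{eq:edge},
$B-\Sigma(1/F)=BPT_F(I-P)T_{1/F}P$. If $q$ is a trigonometric polynomial of
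degree at most $m$ in each variable, then $(I-P)T_qPU$ involves only the rows of
$U$ in $D_m$. Therefore
\[
\|\{B-\Sigma(1/F)\}U\|\le C\,|1/F-q|_\infty
+C\,|q|_\infty\Bigl(\sum_{t\in D_m}\ell_t\Bigr)^{1/2},
\]
and the left side tends to zero. Replacing $B$ by $\Sigma(1/F)$ thus changes $J$
and $\Gamma$ by $o(1)$. The new standardizing matrix $\Lambda_1$ is bounded and
satisfies $\Lambda_1\Gamma\Lambda_1'\to I$, so the proof of (b) applies with
$\Lambda_1$ in place of $\Lambda$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ba} Bachoc, F. (2018). Asymptotic analysis of covariance parameter
estimation for Gaussian processes in the misspecified case. \emph{Bernoulli}
\textbf{24} 1531--1575.

\bibitem{BB} Bachoc, F., B\'etancourt, J., Furrer, R. and Klein, T. (2020).
Asymptotic properties of the maximum likelihood and cross validation estimators
for transformed Gaussian processes. \emph{Electron. J. Stat.} \textbf{14}
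1962--2008.

\bibitem{Br} Brillinger, D.~R. (2001). \emph{Time Series: Data Analysis and
Theory}. SIAM, Philadelphia.

\bibitem{DK} Dahlhaus, R. and K\"unsch, H. (1987). Edge effects and efficient
parameter estimation for stationary random fields. \emph{Biometrika}
\textbf{74} 877--882.

\bibitem{Gr} Gray, R.~M. (2006). Toeplitz and circulant matrices: A review.
\emph{Found. Trends Commun. Inf. Theory} \textbf{2} 155--239.

\bibitem{GZ} Grenander, U. and Szeg\H{o}, G. (1958). \emph{Toeplitz Forms and
Their Applications}. Univ. California Press, Berkeley.

\bibitem{GS} Guillaumin, A.~P., Sykulski, A.~M., Olhede, S.~C. and Simons,
F.~J. (2022). The debiased spatial Whittle likelihood. \emph{J. R. Stat. Soc.
Ser. B} \textbf{84} 1526--1557.

\bibitem{Gu} Guyon, X. (1982). Parameter estimation for a stationary process on
a $d$-dimensional lattice. \emph{Biometrika} \textbf{69} 95--105.

\bibitem{Ha} Hannan, E.~J. (1973). The asymptotic theory of linear time-series
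models. \emph{J. Appl. Probab.} \textbf{10} 130--145.

\bibitem{HLP} Hardy, G.~H., Littlewood, J.~E. and P\'olya, G. (1952).
\emph{Inequalities}, 2nd ed. Cambridge Univ. Press.

\bibitem{Hu} Huber, P.~J. (1973). Robust regression: Asymptotics, conjectures
and Monte Carlo. \emph{Ann. Statist.} \textbf{1} 799--821.

\bibitem{LS} Leonov, V.~P. and Shiryaev, A.~N. (1959). On a method of
calculation of semi-invariants. \emph{Theory Probab. Appl.} \textbf{4}
319--329.

\bibitem{MM} Mardia, K.~V. and Marshall, R.~J. (1984). Maximum likelihood
estimation of models for residual covariance in spatial regression.
\emph{Biometrika} \textbf{71} 135--146.

\bibitem{MH} McElroy, T.~S. and Holan, S.~H. (2014). Asymptotic theory of
cepstral random fields. \emph{Ann. Statist.} \textbf{42} 64--86.
arXiv:1112.1977.

\bibitem{No} Norlyk, A. (2026). Gaussian quasi-maximum likelihood when the mean
and the autocovariances share parameters. arXiv:2612.35247.

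\bibitem{Pi} Pierce, D.~A. (1971). Least squares estimation in the regression
model with autoregressive-moving average errors. \emph{Biometrika} \textbf{58}
299--312.

\bibitem{RV} Robinson, P.~M. and Vidal Sanz, J. (2006). Modified Whittle
estimation of multilateral models on a lattice. \emph{J. Multivariate Anal.}
\textbf{97} 1090--1120.

\bibitem{Wt} White, H. (1994). \emph{Estimation, Inference and Specification
Analysis}. Cambridge Univ. Press.

\bibitem{Wh} Whittle, P. (1954). On stationary processes in the plane.
\emph{Biometrika} \textbf{41} 434--449.

\bibitem{YB} Yao, Q. and Brockwell, P.~J. (2006). Gaussian maximum likelihood
estimation for ARMA models II: Spatial processes. \emph{Bernoulli} \textbf{12}
403--429.

\end{thebibliography}
\end{document}
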